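\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.2in,bottom=0.9in,left=1.3in,right=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{L-space knots modulo knots of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
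For every $V$ we find hyperbolic L-space knots that form a basis of a $\Z^\infty$ summand of the concordance group, smooth or topological, modulo all knots of volume at most $V$.
\end{abstract}

\section{Overview}
One way to probe the knot concordance group is to ask how much of it is generated by knots of a given geometric type. Every concordance class contains a hyperbolic knot \cite{Myers}, and even hyperbolic knots of arbitrarily large volume \cite{SilverWhitten}. On the other hand, the group is generated neither by alternating knots \cite{FLZ} nor by L-space knots \cite{Yozgyur}. In dimension three, it was recently shown that graph manifolds do not generate the homology cobordism group \cite{MNT}.

Algebraic knots are L-space knots \cite{Hedden}, and one would like to know how far they are from generating the subgroup spanned by all L-space knots. Using the $\Upsilon$ function, Wang \cite{Wang} proved that in the smooth category the quotient has infinite rank. His examples are iterated torus knots. Borodzik and Teragaito \cite{BT}, also using $\Upsilon$, found a family of hyperbolic L-space knots that are nonzero in this quotient. They left open whether the family spans a $\Z^\infty$ summand of it, and showed that $\Upsilon$ cannot decide this.

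Algebraic knots have volume zero, so this is the first case of a wider question: can the L-space knots be generated by knots of bounded volume? Throughout, $\cC$ denotes either the smooth or the topological concordance group. For $V\ge0$, let $\cC_V\subset\cC$ be the subgroup generated by the knots such that each hyperbolic JSJ piece of the exterior has volume at most $V$. The number of pieces is not restricted. The group $\cC_0$ is generated by the graph knots, so it contains the algebraic knots and Wang's examples. For $V$ large enough, $\cC_V$ contains any given twist family, for instance the one in \cite{BT}, together with all iterated cables and Whitehead doubles of its members.

We prove that no value of $V$ is enough.

\begin{theorem}\label{thm:main}
For every $V\ge0$ there is an infinite family of hyperbolic L-space knots that is a basis of a $\Z^\infty$ direct summand of $\cC/\cC_V$.
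\end{theorem}
\begin{proof}[Plan of the proof]
The \emph{sparsity} of an algebraic number $\alpha\ne0$ is the least number of terms of a nonzero rational polynomial vanishing at $\alpha$. In Section~\ref{sec:volume} we show that all roots of the Alexander polynomials of the generators of $\cC_V$ have sparsity at most some number $N(V)$. Hence the signature jump at a point of larger sparsity is a homomorphism $\cC/\cC_V\to\Z$.

In Section~\ref{sec:kn} we add $n$ full twists to a $1$-bridge braid of prime index $w$, and obtain L-space knots $K_n$. Up to cyclotomic factors, the Alexander polynomial of $K_n$ is $P(t,t^{wn})$ for a fixed irreducible polynomial $P(x,y)$. The braid is chosen so that the Newton polygon of $P$ has more than $N(V)$ vertices.

The main difficulty is to pass from $P$ to the individual roots of $P(t,t^{wn})$. We do not know how this polynomial factors, and we have to exclude sparse multiples of each factor, with arbitrary exponents and coefficients. Theorem~\ref{thm:sparse} does this: for large $n$, every root is either a root of unity or has sparsity greater than $N(V)$. Its proof uses equidistribution of points of small height and a theorem on unlikely intersections.

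Finally, the signature jumps at the roots closest to $1$ split off the summand.
\end{proof}

The knots $K_n$ have volume below a bound $V'$ that does not depend on $n$. Thus the summand already lies in $\cC_{V'}/\cC_V$, and the filtration of $\cC$ by volume has infinitely many steps that each contain a $\Z^\infty$ summand spanned by L-space knots. Since only signatures are used, the theorem holds in the algebraic concordance group as well.

For the question left open in \cite{BT}, a small part of the argument suffices. Write $K^{\mathrm{BT}}_n$ for the knots constructed there.

\begin{theorem}\label{thm:BT}
All but finitely many of the knots $K_n^{\mathrm{BT}}$ form a basis of a $\Z^\infty$ direct summand of $\cC/\cC_0$. They also form a basis of a direct summand of the group spanned by L-space knots modulo the group spanned by algebraic knots.
\end{theorem}

Some ingredients have clear precedents. Signature jumps at roots close to $1$ are used in \cite[Section~6]{BT} to prove independence in $\cC$ itself. Twisting was used to constrain Alexander polynomials in \cite{SSW}. Stoimenow \cite[Question~3.1]{Stoimenow} asked for the least volume of a hyperbolic knot with a given Alexander polynomial, and Theorem~\ref{thm:volume} gives a lower bound for it. The descent to a subtorus in Lemma~\ref{lem:fixed} is standard in the study of sparse polynomials with fixed coefficients; see \cite{Schinzel,ASZ}.

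Our results are asymptotic, and we do not estimate how large $n$ has to be. In particular, they do not address the conjecture of Abe and Tagami \cite{AbeTagami} that all L-space knots are linearly independent.

Section~\ref{sec:review} recalls signature jumps and the Burau representation. The bound on sparsity is proved in Section~\ref{sec:volume}. The knots $K_n$ are built in Section~\ref{sec:kn}, where Theorem~\ref{thm:family} lists their properties. The hardest of these is deferred to Section~\ref{sec:sparse}, which is pure number theory. Theorem~\ref{thm:main} is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:BT} in Section~\ref{sec:specific}.

\section{Review of signature jumps and the Burau polynomial}\label{sec:review}
We write $\doteq$ for equality of Laurent polynomials up to a sign and a monomial factor. Roots of Laurent polynomials are always taken in $\C^*$.

Let $\sigma_K$ be the Tristram--Levine signature function of a knot $K$. For $\alpha\neq1$ on the unit circle, put
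\[j_\alpha(K)=\frac12\lim_{u\to0^+}\left(\sigma_K(\alpha e^{iu})-\sigma_K(\alpha e^{-iu})\right).\]
This is an integer. It defines a homomorphism on the algebraic concordance group, and hence on $\cC$; see \cite{Levine,Powell}. It vanishes unless $\Delta_K(\alpha)=0$, and it equals $\pm1$ if $\alpha$ is a simple root of $\Delta_K$.

Let $e_1,\dots,e_w$ be a basis of $\Z[x^{\pm1}]^w$. In the Burau representation of the braid group on $w$ strands, the generator $\sigma_i$ acts on the right by
\[e_i\mapsto(1-x)e_i+xe_{i+1},\qquad e_{i+1}\mapsto e_i,\]
and fixes the other basis vectors. The reduced representation $B$ is the restriction to the vectors whose coordinates sum to zero. The braid $\gamma_b=\sigma_b\sigma_{b-1}\cdots\sigma_1$ acts by
\begin{equation}\label{eq:gamma}
e_i\mapsto xe_{i+1}+(1-x)e_1\quad(i\le b),\qquad e_{b+1}\mapsto e_1,\qquad e_i\mapsto e_i\quad(i>b+1).
\end{equation}
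In particular, $\delta=\gamma_{w-1}$ sends $e_i-e_j$ to $x(e_{i+1}-e_{j+1})$, with indices modulo $w$. So the full twist $\delta^w$ acts in the reduced representation as multiplication by $x^w$.

\begin{definition}
The \emph{Burau polynomial} of a braid $\beta$ is $P_\beta(x,y)=\det(I-yB(\beta))$.
\end{definition}

Suppose that $\beta$ closes to a knot. The polynomial $P_\beta$ has degree $w-1$ in $y$, constant term $1$, and leading coefficient of the form $\pm x^k$. It is the Alexander polynomial of the closure together with the braid axis \cite{Morton}, so it is symmetric \cite{Torres}. Also, $B$ reduces to the permutation representation at $x=1$. Therefore
\begin{equation}\label{eq:symmetry}
P_\beta(x^{-1},y^{-1})\doteq P_\beta(x,y),\qquad P_\beta(1,y)=1+y+\dots+y^{w-1}.
\end{equation}
If $K_n$ is the closure of $\beta\delta^{wn}$, then Burau's formula \cite[Theorem~3.11]{Birman} gives
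\begin{equation}\label{eq:alexander}
\Delta_{K_n}(t)\doteq\frac{1-t}{1-t^w}\,P_\beta(t,t^{wn}).
\end{equation}

The Newton polytope $\Newt(F)$ of a Laurent polynomial $F$ is the convex hull of its exponent vectors. It satisfies $\Newt(FG)=\Newt(F)+\Newt(G)$. A Minkowski sum has at least as many vertices as each of its summands.

\section{Volume and the roots of the Alexander polynomial}\label{sec:volume}
\begin{definition}
The \emph{sparsity} $s(\alpha)$ of a nonzero algebraic number $\alpha$ is the least number of terms of a nonzero polynomial in $\Q[t^{\pm1}]$ that vanishes at $\alpha$.
\end{definition}
Roots of unity have sparsity $2$. Substituting $t^k$ for $t$ shows that $s(\alpha)\le s(\alpha^k)$ for every integer $k\ne0$.

\begin{theorem}\label{thm:volume}
For every $V\ge0$ there is an integer $N(V)\ge2$ with the following property. If each hyperbolic JSJ piece of the exterior of a knot $K$ has volume at most $V$, then each root $\alpha$ of $\Delta_K$ satisfies $s(\alpha)\le N(V)$.
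\end{theorem}

We first treat the fillings of one manifold.

\begin{lemma}\label{lem:filling}
Let $Y$ be a compact connected $3$-manifold bounded by tori. There is a constant $N_Y$ such that, whenever the exterior of a knot $K$ is a Dehn filling of $Y$, each root of $\Delta_K$ has sparsity at most $N_Y$.
\end{lemma}
\begin{proof}
Fix a finite presentation of $\pi_1(Y)$, with $p$ generators. For each boundary torus, fix words $\mu,\lambda$ representing a basis of its fundamental group. Let $L$ bound the lengths of these words and of the relators. A presentation of the group of $K$ is obtained by adding a relator $\mu^u\lambda^v$ for each filled torus.

Let $A(t)$ be the matrix of Fox derivatives of this presentation, evaluated under the abelianization of the knot group. For $\alpha\neq0,1$, the first homology of the exterior with coefficients twisted by $\alpha$ has dimension $p-1-\rank A(\alpha)$. Thus $A(t)$ has rank $p-1$ over $\Q(t)$, and the rank drops at each root of $\Delta_K$.

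The entries in the rows coming from $\pi_1(Y)$ have at most $L$ terms. Consider a filled torus, and let $t^a,t^b$ be the images of $\mu,\lambda$. The corresponding row is
\begin{equation}\label{eq:row}
[u]_{t^a}\,\partial\mu+t^{ua}[v]_{t^b}\,\partial\lambda,
\end{equation}
where $[u]_z=(z^u-1)/(z-1)$ for $z\ne1$, and $[u]_1=u$. Multiply this row by those of $t^a-1$ and $t^b-1$ that are nonzero. Then the coefficients of $\partial\mu$ and of $\partial\lambda$ have at most four terms each, so the entries of the row have at most $8L$ terms. Call the resulting matrix $A'(t)$.

The matrix $A'(t)$ still has rank $p-1$ over $\Q(t)$, and $\rank A'(\alpha)\le\rank A(\alpha)$. So it has a nonzero minor of size $p-1$, and this minor vanishes at every root of $\Delta_K$. It has at most $(p-1)!\,(8L)^{p-1}$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By the theorem of J{\o}rgensen and Thurston \cite[Chapter~5]{ThurstonNotes}, there are finitely many compact $3$-manifolds $Y$ bounded by tori such that every orientable hyperbolic $3$-manifold of volume at most $V$ is obtained from one of them by filling some, possibly none, of the boundary tori. Let $N(V)\geq2$ be an upper bound for their constants $N_Y$.

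We use induction on the number of JSJ pieces. Let $M$ be the piece that contains the boundary of the exterior. The other boundary tori of $M$ bound the exteriors of knots $J_1,\dots,J_r$, and the JSJ pieces of these exteriors are the remaining pieces of $K$. Replace the exterior of each $J_i$ by a solid torus whose meridian is the longitude of $J_i$. The result is the exterior of a knot $J_0$, and it is a Dehn filling of $M$; see \cite{Budney}. Seifert's satellite formula \cite{Seifert} gives
\[\Delta_K(t)\doteq\Delta_{J_0}(t)\prod_{i=1}^r\Delta_{J_i}(t^{w_i}),\]
where the $w_i$ are the winding numbers.

If $\alpha$ is a root of $\Delta_{J_i}(t^{w_i})$ with $i\geq1$, then $w_i\ne0$, and $s(\alpha)\le s(\alpha^{w_i})\le N(V)$ by induction. Suppose that $\alpha$ is a root of $\Delta_{J_0}$. If $M$ is hyperbolic, then Lemma~\ref{lem:filling} applies. If $M$ is Seifert fibered, then $J_0$ is a graph knot, and $\alpha$ is a root of unity \cite{EN}.
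\end{proof}

\begin{remark}
When $a=b=0$, the filling coefficients $u,v$ occur in \eqref{eq:row} as coefficients, not as exponents. This happens already for twist knots. So a bound on the volume controls the number of terms, but neither the degree nor the size of the coefficients. Theorem~\ref{thm:sparse} has to allow for this.
\end{remark}

\section{The family $K_n$}\label{sec:kn}
Let $w$ be a prime and put $q=w-1$. Let $c$ be an integer coprime to $q$, with $1\le c\le q-2$. Consider the $w$-strand braid
\[\beta=\gamma_{c+1}\delta^c=(\sigma_{c+1}\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^c.\]
For $n\ge0$, let $K_n$ be the closure of $\beta\delta^{wn}$.

\begin{theorem}\label{thm:family}
For every $N\ge2$, the numbers $w$ and $c$ can be chosen so that the following hold.
\begin{enumerate}
\item Each $K_n$ is an L-space knot.
\item The polynomial $P_\beta$ is irreducible over $\Q$, and $\Newt(P_\beta)$ has more than $N$ vertices.
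\item For large $n$ the knot $K_n$ is hyperbolic, and its volume is bounded independently of $n$.
\item For large $n$, each root of $\Delta_{K_n}$ is a root of unity or has sparsity greater than $N$.
\end{enumerate}
\end{theorem}

Item (4) is deferred to Section~\ref{sec:sparse}. We begin by computing the Burau polynomial.

\begin{lemma}\label{lem:burau}
The braid $\beta$ closes to a knot, and
\[P_\beta(x,y)=1+\sum_{i=1}^{q}x^{ci+1+\lfloor ic/q\rfloor}y^i.\]
\end{lemma}
\begin{proof}
The permutation $\pi$ of $\beta$ is given, modulo $w$, by
\[\pi(i)=i+c+1\quad(i\le c+1),\qquad\pi(c+2)=c+1,\qquad\pi(i)=i+c\quad(i\ge c+3).\]
Put $\varepsilon(i)=1$ for $i\le c+1$, and $\varepsilon(i)=0$ otherwise. By \eqref{eq:gamma}, the braid $\beta$ acts by
\begin{equation}\label{eq:action}
e_i-e_{c+2}\ \mapsto\ x^{c+\varepsilon(i)}\left(e_{\pi(i)}-e_{\pi(c+2)}\right).
\end{equation}

Label the $q$ indices other than $c+2$ by the residues modulo $q$, in cyclic order, so that $1,\dots,c+1$ receive the labels $-c,\dots,0$. Then $\pi$ adds $c$ to the label, with one exception. The index $1$, of label $-c$, goes first to $c+2$ and then to $c+1$, of label $0$. Hence $i_j=\pi^j(c+2)$ has label $(j-1)c$ for $1\le j\le q$, and $i_w=c+2$. As $c$ is coprime to $q$, the permutation $\pi$ is a $w$-cycle.

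We have $\varepsilon(i_j)=1$ exactly when $j=1$ or the remainder of $jc$ modulo $q$ is less than $c$. The latter condition means that $\lfloor jc/q\rfloor>\lfloor(j-1)c/q\rfloor$. So the numbers $d_j=c+\varepsilon(i_j)$ satisfy
\[d_1+\dots+d_i=ci+1+\lfloor ic/q\rfloor\qquad(1\le i\le q).\]

The vectors $u_j=e_{i_j}-e_{c+2}$, for $1\le j\le q$, are a basis of the reduced representation. Put $u_w=0$. By \eqref{eq:action}, $B(\beta)=S-R$, where $S\colon u_j\mapsto x^{d_j}u_{j+1}$ is nilpotent and $R\colon u_j\mapsto x^{d_j}u_1$ has rank one. Therefore
\[\det(I-yS+yR)=1+\sum_{i\ge1}y^i\tr(S^{i-1}R)=1+\sum_{i=1}^qx^{d_1+\dots+d_i}y^i.\qedhere\]
\end{proof}

Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{lemma}\label{lem:vertices}
Suppose that $q\ge F_{2N+1}$ and
\begin{equation}\label{eq:fibonacci}
\frac{F_{2N}}{F_{2N+1}}<\frac cq<\frac{F_{2N+1}}{F_{2N+2}}.
\end{equation}
Then $\Newt(P_\beta)$ has more than $N$ vertices.
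\end{lemma}
\begin{proof}
By Lemma~\ref{lem:burau}, the polygon is affinely equivalent to the convex hull of the set $\Pi$ consisting of $(0,-1)$ and the points $(i,\lfloor ic/q\rfloor)$ for $1\le i\le q$. The point $(0,-1)$ is a vertex. We show that $z_k=(F_{2k+1},F_{2k})$ is a vertex for $1\le k\le N$.

The intervals in \eqref{eq:fibonacci} are nested, so the inequalities also hold with $k$ in place of $N$. Since $F_{2k+1}^2-F_{2k}F_{2k+2}=1$, they give
\[0<F_{2k+1}\,\frac cq-F_{2k}<\frac1{F_{2k+2}}.\]
Thus $z_k\in\Pi$. The linear form $\ell(i,j)=F_{2k+1}i-F_{2k+2}j$ is positive on $\Pi$, and $\ell(z_k)=1$. So $z_k$ lies on the face where $\ell$ is minimal. The lattice points with $\ell=1$ differ from $z_k$ by multiples of $(F_{2k+2},F_{2k+1})$. Among those with nonnegative first coordinate, $z_k$ is therefore the leftmost. Hence it is a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}, items (1)--(3)]
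Let $\epsilon>0$ be the length of the interval in \eqref{eq:fibonacci}. By inclusion and exclusion, the number of integers $c$ coprime to $q$ that satisfy \eqref{eq:fibonacci} is $\epsilon\varphi(q)+O(\tau(q))$, where $\varphi$ is Euler's function and $\tau$ counts divisors. This is positive for all large $q$. So for any large prime $w$ there is a number $c$ as in Lemma~\ref{lem:vertices}. It satisfies $c<2q/3\le q-2$.

The braid $\beta\delta^{wn}=\gamma_{c+1}\delta^{c+wn}$ is a positive $1$-bridge braid. Greene, Lewallen and Vafaee \cite{GLV} proved that knots which are closures of such braids are L-space knots. This gives (1).

In any factorization of $P_\beta$, the highest and lowest coefficients of each factor, as a polynomial in $y$, are monomials in $x$. So the degrees in $y$ do not change on setting $x=1$. As $w$ is prime, $P_\beta(1,y)$ is irreducible by \eqref{eq:symmetry}. Hence one of the factors is a monomial. Together with Lemma~\ref{lem:vertices}, this gives (2).

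The braid $\beta$ is not reducible. Otherwise, since $\pi$ is a $w$-cycle, the outermost reducing curves would divide the $w$ punctures into blocks of equal size strictly between $1$ and $w$. It is not periodic either. Indeed, if $\beta^k=\delta^{wl}$ with $k>0$, then $P_\beta$ divides a power of $1-x^{wl}y^k$, and its Newton polygon is a segment. So $\beta$ is pseudo-Anosov, and the link formed by $K_0$ and the axis is hyperbolic \cite{ThurstonII}. The knot $K_n$ is obtained by $(-1/n)$-surgery on the axis. For large $n$ it is hyperbolic, and its volume is smaller than that of the link \cite{ThurstonNotes}. This gives (3).
\end{proof}

\section{Sparse multiples}\label{sec:sparse}
Call a polynomial $P\in\Z[x^{\pm1},y^{\pm1}]$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $P$ is irreducible over $\Q$;
\item[(A2)] $P=\sum_{i=0}^dp_i(x)y^i$ with $d\ge1$, where $p_0$ and $p_d$ have the form $\pm x^k$;
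\item[(A3)] $P(x^{-1},y^{-1})\doteq P(x,y)$;
\item[(A4)] all roots of $P(1,y)$ lie on the unit circle.
\end{itemize}

\begin{theorem}\label{thm:sparse}
Let $N\ge2$, and let $P$ be an admissible polynomial whose Newton polygon has more than $N$ vertices. For all large $m$, each root of $P(t,t^m)$ is a root of unity or has sparsity greater than $N$.
\end{theorem}

The polynomial $P_\beta$ of Section~\ref{sec:kn} is admissible, by Theorem~\ref{thm:family}(2) and \eqref{eq:symmetry}. In view of \eqref{eq:alexander}, Theorem~\ref{thm:sparse} thus implies Theorem~\ref{thm:family}(4).

Let $h$ denote the absolute logarithmic Weil height; see \cite{BG}. For an algebraic unit $\alpha$, the number $2h(\alpha)$ is the mean of $\bigl|\log|\xi|\bigr|$ over the conjugates $\xi$ of $\alpha$. We use Northcott's theorem, that a projective space has finitely many points of bounded degree and height, and the following three results.

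\begin{theorem}[Zhang \cite{Zhang}]\label{thm:zhang}
Let $Z\subset(\C^*)^2$ be a curve defined over $\Qb$, no component of which is a translate of a subtorus. There is $\epsilon_0>0$ such that $h(x)+h(y)\ge\epsilon_0$ for all but finitely many algebraic points $(x,y)\in Z$. In particular, $Z$ has finitely many torsion points.
\end{theorem}

\begin{theorem}[Bilu \cite{Bilu}]\label{thm:bilu}
Let $\alpha_m$ be nonzero algebraic numbers, not roots of unity, with $h(\alpha_m)\to0$. Then the uniform measures on their sets of conjugates converge weakly to the Haar measure of the unit circle.
\end{theorem}

\begin{theorem}[Bombieri--Zannier; see \cite{BMZ} and {\cite[Theorem~2.2]{ASZ}}]\label{thm:bz}
Let $F$ and $G$ be coprime Laurent polynomials in $r$ variables over $\Qb$. There is a finite set $E\subset\Z^r\setminus\{0\}$ with the following property. If $a\in\Z^r$, if $\xi\in\C^*$ is not a root of unity, and if $F$ and $G$ both vanish at $(\xi^{a_1},\dots,\xi^{a_r})$, then $\langle b,a\rangle=0$ for some $b\in E$.
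\end{theorem}

From now on, $P$ and $N$ are as in Theorem~\ref{thm:sparse}, and $Z\subset(\C^*)^2$ is the zero set of $P$.

\begin{lemma}\label{lem:factors}
Let $u,v\in\Z^r$ be linearly independent, and put $F(z)=P(z^u,z^v)$. The Newton polytope of each irreducible factor of $F$ over $\Qb$ has more than $N$ vertices. In particular, no component of $Z$ is a translate of a subtorus.
\end{lemma}
\begin{proof}
By (A1), the Galois group of $\Qb/\Q$ permutes the components of $Z$ transitively. In suitable monomial coordinates, the homomorphism $z\mapsto(z^u,z^v)$ is a projection followed by an isogeny of two-dimensional tori. An isogeny is a Galois covering. So translations by the kernel permute transitively the components of $\{F=0\}$ lying over a given component of $Z$.

Neither Galois conjugation nor translation changes the set of monomials of a polynomial. Hence the irreducible factors of $F$ all have the same Newton polytope up to translation, and $\Newt(F)$ is a multiple of it. Finally, $\Newt(F)$ is the image of $\Newt(P)$ under an injective linear map.

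For the last claim take $r=2$ and $F=P$. A translate of a subtorus is defined by a binomial, whose Newton polygon has two vertices.
\end{proof}

Suppose that Theorem~\ref{thm:sparse} fails. Then there is an infinite set $\cM$ of positive integers and, for each $m\in\cM$, a root $\alpha_m$ of $P(t,t^m)$ that is not a root of unity and has $s(\alpha_m)\le N$. All limits below are taken as $m\to\infty$ in $\cM$, and we freely replace $\cM$ by infinite subsets. Let $\Omega_m$ be the set of conjugates of $\alpha_m$. Its elements are roots of $P(t,t^m)$. For $\xi\in\Omega_m$ put
\[\rho(\xi)=m\log|\xi|.\]

Let $e$ bound the absolute values of the exponents of $x$ in $P$, and let $H$ be the sum of the absolute values of the coefficients. Assume that $m>4e$. By (A2), the extreme coefficients of $P(t,t^m)$ are $\pm1$, so $\alpha_m$ is an algebraic unit. If $\xi$ is a root with $|\xi|\ge1$, then comparing the term $p_d(\xi)\xi^{md}$ with the others gives $|\xi|^{m-2e}\le H$. By (A3), the roots are closed under inversion. Hence, with $C=2\log H$,
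\begin{equation}\label{eq:bounded}
|\rho(\xi)|\le C\quad\textrm{for }\xi\in\Omega_m,\qquad h(\alpha_m)\le C/m.
\end{equation}

The first step is to show that the conjugates have many different absolute values.

\begin{lemma}\label{lem:moduli}
After shrinking $\cM$, there are $\eta>0$ and disjoint compact intervals $I_1<I_2<\dots<I_N$ such that, for each $l$ and each $m\in\cM$, at least a proportion $\eta$ of the elements $\xi\in\Omega_m$ satisfy $\rho(\xi)\in I_l$.
\end{lemma}
\begin{proof}
Let $\nu_m$ be the uniform probability measure on the points $(\xi,\xi^m)\in Z$ with $\xi\in\Omega_m$. By \eqref{eq:bounded}, these measures live on a fixed compact subset of $Z$. We may assume that they converge weakly to a measure $\nu$, which is supported where $|x|=1$. By Theorem~\ref{thm:bilu}, the projection of $\nu$ to the $x$-coordinate is the Haar measure. So $\nu$ has no atoms.

Since $0<h(\alpha_m)\to0$, no number occurs infinitely often among the $\alpha_m$. Theorem~\ref{thm:zhang} then gives $(m+1)h(\alpha_m)\ge\epsilon_0$ for large $m$. It follows that
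\begin{equation}\label{eq:positive}
\int\bigl|\log|y|\bigr|\,d\nu=\lim 2m\,h(\alpha_m)>0.
\end{equation}

We claim that for real $r\ne0$ the set $Z\cap\{|x|=1,\ |y|=e^r\}$ is finite. If $(x,y)$ lies in this set, then complex conjugation and (A3) show that
\[(1/\bar x,1/\bar y)=(x,e^{-2r}y)\in Z.\]
If the set were infinite, the map $(x,y)\mapsto(x,e^{-2r}y)$ would send a whole component of $Z$ into $Z$. By (A2), each component has a point with $x=1$. This contradicts (A4), and proves the claim.

Consider the push-forward of $\nu$ under $\log|y|$. By the claim it has no atoms in $\R\setminus\{0\}$, and by \eqref{eq:positive} it gives this set positive mass. So its support is infinite. Take for $I_1,\dots,I_N$ disjoint compact neighbourhoods of $N$ points of the support. The lemma follows from weak convergence.
\end{proof}

Next we exclude relations with fixed coefficients.

\begin{lemma}\label{lem:fixed}
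Fix $c_1,\dots,c_k\in\Qb^*$ with $1\le k\le N$. There are only finitely many $m\in\cM$ for which $\sum_jc_j\xi^{a_j}=0$ holds with some $\xi\in\Omega_m$ and some distinct integers $a_1,\dots,a_k$.
\end{lemma}
\begin{proof}
Suppose that there are infinitely many such $m$, and choose $\xi$ and $a_1,\dots,a_k$ for each. Let $\Lambda\subset\Z^{k+2}$ be a subgroup of the smallest rank $r$ that contains the vector $(1,m,a_1,\dots,a_k)$ for infinitely many $m$. Keep only these $m$. Choose a basis of $\Lambda$, and let $\theta_m\in\Z^r$ be the coordinates of that vector. There are $u,v,b_1,\dots,b_k\in\Z^r$, independent of $m$, with
\[\langle u,\theta_m\rangle=1,\qquad\langle v,\theta_m\rangle=m,\qquad\langle b_j,\theta_m\rangle=a_j.\]
The vectors $u,v$ are linearly independent because $m$ varies, and the $b_j$ are distinct because the $a_j$ are. The polynomials
\[F(z)=P(z^u,z^v),\qquad G(z)=\sum_{j=1}^kc_jz^{b_j}\]
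both vanish at $z=\xi^{\theta_m}$.

If $F$ and $G$ were coprime, Theorem~\ref{thm:bz} would give a nonzero vector orthogonal to $\theta_m$ for infinitely many $m$. This contradicts the minimality of $r$. So $G$ is divisible by an irreducible factor of $F$. By Lemma~\ref{lem:factors}, $\Newt(G)$ has more than $N$ vertices. This is impossible, since $G$ has $k\le N$ terms.
\end{proof}

We now allow arbitrary coefficients, but only exponents of size $O(m)$. The conclusion is phrased in terms of determinants.

\begin{lemma}\label{lem:det}
Fix $k\le N$ and $C',\epsilon>0$. For each $m\in\cM$, let $a_1,\dots,a_k$ be distinct integers in $[0,C'm]$. There is $\kappa>0$ such that, for large $m$,
\[\bigl|\det(\xi_i^{a_j})_{i,j}\bigr|\ge\kappa\]
for all but a proportion $\epsilon$ of the tuples $(\xi_1,\dots,\xi_k)\in\Omega_m^k$.
\end{lemma}
\begin{proof}
Put $\mathbf v(\xi)=(\xi^{a_1},\dots,\xi^{a_k})\in\C^k$. Any minor of a matrix with rows of this form is an algebraic integer. By \eqref{eq:bounded}, all its conjugates have absolute value at most $A=k!\,e^{kCC'}$.

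For a subspace $W\subset\C^k$, call the proportion of $\xi\in\Omega_m$ with $\mathbf v(\xi)\in W$ the \emph{weight} of $W$. Let $\omega_j(m)$ be the largest weight of a subspace of dimension $j$. We first show that $\omega_{k-1}(m)\to0$.

If not, let $j<k$ be the smallest integer for which $\omega_j(m)$ does not tend to $0$. Then $j\ge1$. For some $\omega>0$ and infinitely many $m$, there is a subspace $W_m$ of dimension $j$ and weight at least $\omega$. As $\omega_{j-1}(m)\to0$, for large $m$ this subspace is spanned by vectors $\mathbf v(\xi)$. So its Pl\"ucker point is algebraic, of height at most $\log A$.

Each Galois conjugate of $W_m$ has weight at least $\omega$, and the intersection of two distinct conjugates has weight at most $\omega_{j-1}(m)$. Put $g=\lceil2/\omega\rceil$. If there were $g$ distinct conjugates, inclusion and exclusion would give
\[1\ge g\omega-g^2\omega_{j-1}(m),\]
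which is false for large $m$. So the Pl\"ucker point has degree less than $g$. By Northcott's theorem, $W_m$ is the same subspace for infinitely many $m$. A nonzero linear form over $\Qb$ vanishing on this subspace contradicts Lemma~\ref{lem:fixed}. Thus $\omega_{k-1}(m)\to0$.

The determinant vanishes only if some row lies in the span of the preceding rows. This happens for at most a proportion $k\,\omega_{k-1}(m)$ of the tuples, which is less than $\epsilon/2$ for large $m$.

The Galois group permutes the tuples with nonzero determinant. So the product of these determinants is a nonzero rational integer. Let $0<\kappa<1$, and let $f$ be the proportion of tuples whose determinant has absolute value in $(0,\kappa)$. Then $\kappa^fA\ge1$, that is, $f\le\log A/\log(1/\kappa)$. For small $\kappa$ this is less than $\epsilon/2$.
\end{proof}

It remains to deal with large gaps between the exponents.

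\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For each $m\in\cM$, choose a nonzero polynomial $\sum_{j=1}^kc_jt^{a_j}$ over $\Q$ that vanishes at $\alpha_m$, with $k\le N$ and $a_1<\dots<a_k$. It vanishes on all of $\Omega_m$, so
\begin{equation}\label{eq:vanishing}
\det(\xi_i^{a_j})_{i,j}=0\qquad\textrm{for all }\xi_1,\dots,\xi_k\in\Omega_m.
\end{equation}
We shall find a tuple that violates this.

Shrink $\cM$ so that Lemma~\ref{lem:moduli} holds, $k$ is constant, and each ratio $(a_{j+1}-a_j)/m$ is either bounded or tends to infinity. Cut $\{1,\dots,k\}$ at the unbounded gaps into consecutive blocks $B_1,\dots,B_r$. Let $l(j)$ be the number of the block containing $j$, and let $f_l$ be the smallest exponent in block $l$. There is a constant $C'$ such that
\[0\le a_j-f_{l(j)}\le C'm,\qquad\textrm{while}\qquad\frac{f_l-f_{l-1}}m\to\infty\quad(2\le l\le r).\]

At least a proportion $\eta^N$ of the tuples $(\xi_i)_{i\in B_l}$ have $\rho(\xi_i)\in I_l$ for all $i\in B_l$. Apply Lemma~\ref{lem:det} to each block, with $\epsilon<\eta^N$. We obtain $\kappa\in(0,1)$ and, for large $m$, elements $\xi_1,\dots,\xi_k\in\Omega_m$ such that $\rho_i=\rho(\xi_i)$ lies in $I_{l(i)}$, and
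\[D_l=\det\bigl(\xi_i^{a_j-f_l}\bigr)_{i,j\in B_l}\quad\textrm{satisfies}\quad|D_l|\ge\kappa\qquad(1\le l\le r).\]

Expand the determinant in \eqref{eq:vanishing} as a sum over permutations $\pi$ of $\{1,\dots,k\}$, and put
\[T(\pi)=\frac1m\sum_{i=1}^k\rho_i\,f_{l(\pi(i))}.\]
The permutations that preserve every block contribute $\prod_i\xi_i^{f_{l(i)}}\prod_lD_l$ in total. This has absolute value at least $\kappa^Ne^{T(\mathrm{id})}$. By \eqref{eq:bounded}, any other permutation $\pi$ contributes a term of absolute value at most $e^{kCC'}e^{T(\pi)}$.

To compare these, write
\[T(\pi)=\frac{f_1}m\sum_{i=1}^k\rho_i+\sum_{l=2}^r\frac{f_l-f_{l-1}}m\sum_{i\in U_l(\pi)}\rho_i,\qquad U_l(\pi)=\{i\colon l(\pi(i))\ge l\}.\]
The sets $U_l(\pi)$ and $U_l(\mathrm{id})$ have the same size. Let $\gamma>0$ be the least distance between two of the intervals $I_1,\dots,I_N$. Each $\rho_i$ with $i\in U_l(\mathrm{id})$ exceeds each $\rho_i$ with $i\notin U_l(\mathrm{id})$ by at least $\gamma$. So the sum over $U_l(\pi)$ is smaller than the sum over $U_l(\mathrm{id})$ by at least $\gamma$, unless the two sets are equal. If $\pi$ does not preserve every block, they differ for some $l$. Hence
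\[T(\mathrm{id})-T(\pi)\ge\gamma\min_{2\le l\le r}\frac{f_l-f_{l-1}}m\to\infty.\]
For large $m$ the block-preserving terms therefore outweigh all the others, and the determinant is not zero. This contradicts \eqref{eq:vanishing}.
\end{proof}

\section{Linear independence of $K_n$}\label{sec:linear}
We first locate a simple root on the unit circle.

\begin{lemma}\label{lem:root}
Let $P=\sum_{i=0}^dp_i(x)y^i\in\Z[x^{\pm1},y^{\pm1}]$, with $d\ge1$, satisfy \textup{(A3)}. Suppose that $P(1,y)$ has $d$ distinct roots, all on the unit circle and different from $1$. Then there are numbers $\theta_m>0$, defined for large $m$ and strictly decreasing to $0$, such that $e^{i\theta_m}$ is a simple root of $P(t,t^m)$, and $e^{i\theta}$ is not a root for $0<\theta<\theta_m$.
\end{lemma}
\begin{proof}
Near $x=1$ we have $P=p_d(x)\prod_j(y-y_j(x))$, where $p_d(x)\ne0$ and the $y_j$ are distinct analytic functions. If $|x|=1$, then by (A3) the number $1/\overline{y_j(x)}$ is also a root of $P(x,\cdot)$. It is close to $y_j(1)$, so it equals $y_j(x)$. Thus $y_j(e^{i\theta})=e^{i\psi_j(\theta)}$ on some interval $[0,\theta_0]$, with real analytic functions
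\[0<\psi_1<\psi_2<\dots<\psi_d<2\pi.\]

Let $m$ be larger than $2\pi/\theta_0$ and than the maximum of $|\psi_1'|$. The function $m\theta-\psi_1(\theta)$ has positive derivative and changes sign on $[0,\theta_0]$. Let $\theta_m$ be its zero. Then $\theta_m<2\pi/m$. Also $\theta_{m+1}<\theta_m$, because $(m+1)\theta_m-\psi_1(\theta_m)>0$.

For $0<\theta<\theta_m$ we have $0<m\theta<\psi_1(\theta)$, so none of the factors $e^{im\theta}-e^{i\psi_j(\theta)}$ vanishes. At $\theta_m$ only the first factor vanishes, and it does so with nonzero derivative.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $J_1,J_2,\dots$ be knots, and let $\pi>\phi_1>\phi_2>\dots>0$. Suppose that $\zeta_n=e^{i\phi_n}$ is a simple root of $\Delta_{J_n}$, and that $\Delta_{J_n}(e^{i\phi})\neq0$ for $0<\phi<\phi_n$. Let $\mathcal H\subset\cC$ be a subgroup on which all the $j_{\zeta_n}$ vanish. Then the knots $J_n$ form a basis of a $\Z^\infty$ direct summand of $\cC/\mathcal H$.
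\end{lemma}
\begin{proof}
An Alexander polynomial has finitely many roots. So the maps $j_{\zeta_n}$ combine to a homomorphism $\Phi\colon\cC/\mathcal H\to\bigoplus_n\Z$. The $n$-th coordinate of $\Phi(J_n)$ is $\pm1$, and all its later coordinates are zero. Hence the vectors $\Phi(J_n)$ form a basis of $\bigoplus_n\Z$. It follows that the $J_n$ are independent, and that $\cC/\mathcal H$ is the direct sum of their span and $\ker\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=N(V)$ from Theorem~\ref{thm:volume}, and let $\beta$ and $K_n$ be given by Theorem~\ref{thm:family}. For large $n$, the $K_n$ are hyperbolic L-space knots. By \eqref{eq:symmetry}, Lemma~\ref{lem:root} applies to $P_\beta$. Put $\zeta_n=e^{i\theta_{wn}}$.

The points $(\zeta_n,\zeta_n^{wn})$ are distinct, and they lie on the curve $P_\beta=0$. By Lemma~\ref{lem:factors} and Theorem~\ref{thm:zhang}, this curve has finitely many torsion points. So for large $n$ the number $\zeta_n$ is not a root of unity. By \eqref{eq:alexander}, it is then a simple root of $\Delta_{K_n}$, and no root on the unit circle has smaller positive argument.

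By Theorem~\ref{thm:family}(4), we have $s(\zeta_n)>N(V)$ for large $n$. By Theorem~\ref{thm:volume}, $\zeta_n$ is not a root of the Alexander polynomial of any generator of $\cC_V$. So $j_{\zeta_n}$ vanishes on $\cC_V$. Lemma~\ref{lem:summand} now shows that all but finitely many of the knots $K_n$ form a basis of a $\Z^\infty$ direct summand of $\cC/\cC_V$.
\end{proof}

\begin{remark}
The special form of $\beta$ was used only to obtain L-space knots and to count vertices. Let $\beta$ be any braid of prime index that closes to a knot, and suppose that $\Newt(P_\beta)$ has more than $N(V)$ vertices. The same proof shows that the closures of $\beta\delta^{wn}$, for large $n$, form a basis of a $\Z^\infty$ summand of $\cC/\cC_V$.
\end{remark}

\section{The knots of Borodzik and Teragaito}\label{sec:specific}
Put
\[f(x)=x^9-x^8+x^4-x^2+1,\qquad f^*(x)=x^9f(x^{-1})=x^9-x^7+x^5-x+1.\]
Multiplying the Alexander polynomial computed in \cite[Section~4]{BT} by $t+1$ gives
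\begin{equation}\label{eq:BT}
(t+1)\,\Delta_{K_n^{\mathrm{BT}}}(t)=P(t,t^{2n}),\qquad P(x,y)=f(x)+x^8f^*(x)\,y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BT}]
We have $x^{17}y\,P(x^{-1},y^{-1})=P(x,y)$ and $P(1,y)=1+y$. So Lemma~\ref{lem:root} applies. Put $\zeta_n=e^{i\theta_{2n}}$. By \eqref{eq:BT}, for large $n$ this is a simple root of the Alexander polynomial of $K_n^{\mathrm{BT}}$, and no root on the unit circle has smaller positive argument.

For large $n$, the points $(\zeta_n,\zeta_n^{2n})$ are distinct points of the irreducible curve
\[y=-\frac{f(x)}{x^8f^*(x)}.\]
The polynomials $f$ and $f^*$ are different, and both have degree $9$ and constant term $1$. So the right-hand side is not a monomial, and the curve is not a translate of a subtorus. By Theorem~\ref{thm:zhang}, only finitely many of the $\zeta_n$ are roots of unity.

All roots of the Alexander polynomial of a graph knot are roots of unity \cite{EN}. Hence $j_{\zeta_n}$ vanishes on $\cC_0$ for large $n$, and Lemma~\ref{lem:summand} gives the first claim. The algebraic knots lie in $\cC_0$, so the map $\Phi$ in the proof of that lemma is also defined on the group spanned by L-space knots modulo the group spanned by algebraic knots. It splits off the same summand there.
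\end{proof}

\end{document}
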